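\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\tA}{\mathrm A}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Large families of lattices of the same covolume via $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emery proved that, in most semi-simple Lie groups, the commensurability
class of an arithmetic lattice contains arbitrarily many non-isomorphic
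lattices of equal covolume. We give a short proof in which no volume and
no index is computed. The indices are made equal using the fact that a
maximal subgroup of a finite $p$-group has index $p$, and the lattices are
told apart by their traces. The proof applies to all lattices, arithmetic
or not, and excludes only $\PSL_2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $\GG$ denotes a non-trivial connected semi-simple real Lie
group with trivial center and no compact factor, and $\g$ its Lie algebra.
Apart from the cases of $\PSL_2(\R)$ and $\PSL_2(\C)$, a bound on the
covolume leaves only finitely many conjugacy classes of irreducible
lattices in $\GG$, by a theorem of Wang~\cite{Wang}. Emery showed that
arbitrarily many of them can nevertheless share one covolume. His main
result~\cite[Theorem~1]{Emery} assumes that $\g \otimes \C$ has a simple
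factor of type other than $\tA_1$, $\tA_2$, $\tA_3$. For any arithmetic
lattice $\Gamma \subset \GG$ it provides arbitrarily large families of
pairwise non-isomorphic torsion-free lattices of equal covolume, all
commensurable with $\Gamma$. In this note we give a short proof of the
following stronger statement.

\begin{theorem}
\label{thm:main}
Suppose that $\GG$ is not isomorphic to $\PSL_2(\R)$, and let $\Gamma$ be
any lattice in $\GG$. For every $m \ge 1$ the group $\Gamma$ has $m$
pairwise non-isomorphic torsion-free subgroups of the same finite index.
In particular, these subgroups are lattices of the same covolume in $\GG$.
\end{theorem}

The exception is necessary, since the area of a closed hyperbolic surface
determines its genus. Theorem~\ref{thm:main} also
implies~\cite[Theorem~2]{Emery}, which deals with the types $\tA_2$ and
$\tA_3$ by letting the commensurability class vary with $m$. It suffices
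to take for $\Gamma$ one irreducible arithmetic lattice, either cocompact
(these exist by~\cite{BorHar}) or, if there is one, non-cocompact.

Emery's proof relies on Bruhat--Tits theory, Prasad's volume formula,
strong approximation and the Chebotarev density theorem, and it treats the
type $\tA_n$ separately. None of this is needed here. We start from a
tower of congruence subgroups
$\Gamma(n_1) \supset \dots \supset \Gamma(n_m)$, spaced so that
$\Gamma(n_i)$ has an element $\gamma_i$ whose trace does not occur further
down. These groups have different indices. But a non-abelian finite
$p$-group has a subgroup of index $p$ containing any prescribed element.
So we can shrink $\Gamma(n_i)$, one factor $p$ at a time and without
losing $\gamma_i$, until its index is that of $\Gamma(n_m)$. The resulting
groups have different sets of traces, so no automorphism of $\GG$ maps one
to another. As in~\cite{Emery}, strong rigidity is then used to pass from
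``non-conjugate'' to ``non-isomorphic''.

\medskip

The geometric form of the result does not even require rigidity, and
therefore it includes the hyperbolic plane.

\begin{theorem}
\label{thm:covers}
Let $X$ be a Riemannian symmetric space of non-compact type, and let
$\Gamma \bs X$ be a manifold of finite volume. For every $m \ge 1$ it has
$m$ pairwise non-isometric connected covers of the same finite degree.
\end{theorem}

Several other constructions of spaces of equal volume are known. For
hyperbolic $3$-manifolds, Zimmermann~\cite{Zimm} used covers of a manifold
with first Betti number at least $2$. Aka~\cite{Aka} obtained families of
arithmetic groups with isomorphic profinite completions. For simple $\GG$,
McReynolds~\cite{McR} found arbitrarily large isospectral families among
the covers of suitably chosen manifolds, using strong approximation and a
counting estimate of Belolipetsky and Lubotzky~\cite{BelLub}; see
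also~\cite{BelLin}. These counting methods give quantitative information
that we do not attempt to recover.

The work closest to ours is that of Friedl, Park, Petri, Raimbault and
Ray~\cite[\S 4]{FPPRR}. They prove that every irreducible lattice in
$\GG \not\cong \PSL_2(\R)$ has two subgroups of the same index that are
non-isomorphic by strong rigidity, and that the fundamental group of a
finite volume hyperbolic $3$-manifold has arbitrarily many. Our use of
traces is an algebraic version of the known idea of separating covers of
equal degree by their shortest geodesics; compare~\cite[\S 4]{FPPRR} and,
for surfaces, \cite{MasMcS}. The control of traces by congruences is
familiar from Buser and Sarnak~\cite{BusSar}, and the filtration of
Section~\ref{ss:filtration} goes back to Malcev and
Platonov~\cite{Malcev,Platonov}. Our contribution is to notice that
Lemma~\ref{lem:index-p} equalizes any number of indices without our having
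to know them.

\section{Lattices and traces}
\label{sec:lattices}

Let $d = \dim \g$. As $\GG$ has trivial center, the adjoint representation
and a choice of basis of $\g$ identify $\GG$ with a subgroup of
$\SL_d(\R)$. From now on we regard elements of $\GG$ as matrices.

\subsection{}
\label{ss:standard}

We use four classical facts about a lattice $\Gamma \subset \GG$.

\begin{enumerate}
\item[(a)] $\Gamma$ is finitely generated, and by Selberg's lemma it has a
torsion-free subgroup of finite index~\cite[\S\S 4.7--4.8]{Morris}.

\item[(b)] (Borel density.) A polynomial function on $\Mat_d(\R)$ that
vanishes on $\Gamma$ vanishes on $\GG$~\cite[\S 4.5]{Morris}.

\item[(c)] There is a decomposition
$\GG = \GG_1 \times \dots \times \GG_r$ such that each
$\Gamma_j = \Gamma \cap \GG_j$ is an irreducible lattice in $\GG_j$, and
$\Gamma_1 \times \dots \times \Gamma_r$ has finite index in
$\Gamma$~\cite[Theorem~5.22]{Ragh}.

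\item[(d)] (Strong rigidity, due to Mostow, Prasad and Margulis.) If
$\GG \not\cong \PSL_2(\R)$, then any isomorphism between two irreducible
lattices in $\GG$ extends to a continuous automorphism of
$\GG$~\cite[Theorem~15.1.2]{Morris}.
\end{enumerate}

\subsection{}
\label{ss:traces}

For a subgroup $\Lambda \subset \GG$ we write
$\tr(\Lambda) = \{\tr \gamma : \gamma \in \Lambda\}$. A continuous
automorphism $\sigma$ of $\GG$ acts on our matrices as conjugation by its
differential $d\sigma \in \GL(\g)$. Hence
\begin{equation}
\label{eq:invariance}
\tr(\sigma(\Lambda)) = \tr(\Lambda).
\end{equation}

\begin{lemma}
\label{lem:density}
A lattice $\Lambda \subset \GG$ contains an element of trace different
from $d$, and it has trivial center. In particular it is not abelian.
\end{lemma}

\begin{proof}
For $Y \in \g$, the second derivative of $t \mapsto \tr e^{t \ad Y}$ at
$0$ is $\tr((\ad Y)^2)$. Since the Killing form is non-zero, the trace is
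not constant on $\GG$, and by~(b) it is not constant on $\Lambda$. Again
by~(b), an element that commutes with $\Lambda$ commutes with $\GG$, so it
is trivial.
\end{proof}

\section{Congruence subgroups and index}
\label{sec:congruence}

\subsection{}
\label{ss:filtration}

Let $\Gamma \subset \GG$ be a lattice. By~(a) we have
$\Gamma \subset \GL_d(R)$ for a finitely generated subring $R \subset \R$.
Fix a maximal ideal $\p$ of the noetherian domain $R$. The field $R/\p$ is
finitely generated as a ring, hence finite; let $p$ be its characteristic.
Each $\p^j/\p^{j+1}$ is a finite-dimensional vector space over $R/\p$, so
the order of $R/\p^n$ is a power of $p$. By Krull's intersection theorem,
\begin{equation}
\label{eq:krull}
\bigcap_{n \ge 1} \p^n = 0.
\end{equation}

For $n \ge 1$ we consider the normal subgroup of finite index
\[
\Gamma(n) = \{\gamma \in \Gamma : \gamma \equiv 1 \bmod \p^n\}.
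\]
The quotient $\Gamma(1)/\Gamma(n)$ embeds in the group
$1 + \Mat_d(\p/\p^n)$, so it is a finite $p$-group. Moreover,
\begin{equation}
\label{eq:trace-congruence}
\tr \gamma - d \in \p^n \quad \text{for all } \gamma \in \Gamma(n).
\end{equation}

\subsection{}
\label{ss:index}

The next lemma is our substitute for a volume formula.

\begin{lemma}
\label{lem:index-p}
Let $\Lambda$ be a subgroup of finite index in $\Gamma(1)$, and let
$\gamma \in \Lambda$. Then $\gamma$ lies in a subgroup of index $p$ in
$\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density} some commutator in $\Lambda$ is non-trivial,
and by~\eqref{eq:krull} it lies outside some $\Gamma(n)$. Thus the image
$P$ of $\Lambda$ in $\Gamma(1)/\Gamma(n)$ is a non-abelian finite
$p$-group. The image of $\gamma$ cannot generate $P$, so it lies in a
maximal subgroup of $P$. This subgroup has index $p$, and we take its
preimage in $\Lambda$.
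\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-1}

\subsection{}
\label{ss:construction}

We first construct the families. In this step $\GG = \PSL_2(\R)$ is
allowed.

\begin{prop}
\label{prop:traces}
For every $m \ge 1$, a lattice $\Gamma \subset \GG$ has subgroups
$\Lambda_1, \dots, \Lambda_m$ of the same finite index such that the sets
$\tr(\Lambda_i)$ are pairwise distinct.
\end{prop}

\begin{proof}
Put $n_1 = 1$. Given $n_i$, use Lemma~\ref{lem:density} to choose
$\gamma_i \in \Gamma(n_i)$ with $\tr \gamma_i \neq d$, and then
use~\eqref{eq:krull} to choose $n_{i+1} > n_i$ with
\[
\tr \gamma_i - d \notin \p^{n_{i+1}}.
\]
For $i \le m$ the index $[\Gamma(n_i) : \Gamma(n_m)]$ is a power of $p$,
say $p^{e_i}$. Starting from $\Gamma(n_i)$ and applying
Lemma~\ref{lem:index-p} exactly $e_i$ times, we get a subgroup
$\Lambda_i \subset \Gamma(n_i)$ of index $p^{e_i}$ that contains
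$\gamma_i$. Then $[\Gamma : \Lambda_i] = [\Gamma : \Gamma(n_m)]$ for every
$i$. If $i < j$ we have $\Lambda_j \subset \Gamma(n_{i+1})$, so
by~\eqref{eq:trace-congruence} the number
$\tr \gamma_i \in \tr(\Lambda_i)$ does not belong to $\tr(\Lambda_j)$.
\end{proof}

\subsection{}
\label{ss:irreducible}

Now let $\GG \not\cong \PSL_2(\R)$. In Theorem~\ref{thm:main} we are free
to replace $\Gamma$ by a subgroup of finite index, so by~(a) we assume
that $\Gamma$ is torsion-free. If $\Gamma$ is irreducible, then so are the
lattices $\Lambda_i$ of Proposition~\ref{prop:traces}, and they are
pairwise non-isomorphic by~(d) and~\eqref{eq:invariance}. This proves the
theorem for irreducible lattices.

\subsection{}
\label{ss:reducible}

To pass to reducible lattices we need one more observation. Let $s$ be the
number of simple factors of $\GG$.

\begin{lemma}
\label{lem:factors}
A lattice $\Lambda \subset \GG$ has at most $2^s$ direct factors.
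\end{lemma}

\begin{proof}
Let $\Lambda = A \times B$, and let $C$ be the centralizer of $B$ in
$\GG$. By Lemma~\ref{lem:density} the center of $B$ is trivial, so
$A = \Lambda \cap C$. The linear span of $B$ in $\Mat_d(\R)$ is stable
under conjugation by $\Lambda$, hence by~(b) under conjugation by $\GG$.
So $C$ is a closed normal subgroup of $\GG$, that is, one of the $2^s$
products of simple factors.
\end{proof}

By~(c) it remains to treat a torsion-free product
$\Gamma = \Gamma_1 \times \dots \times \Gamma_r$ of irreducible lattices,
with $r \ge 2$. Put $\Gamma' = \Gamma_2 \times \dots \times \Gamma_r$ and
$N = 2^s m$. It is enough to find $N$ subgroups
$A_i \times B_i \subset \Gamma_1 \times \Gamma'$ of the same finite index,
with the $A_i$ pairwise non-isomorphic. Indeed, by Lemma~\ref{lem:factors}
at most $2^s$ of these products lie in any one isomorphism class, so at
least $m$ classes occur.

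If some $\GG_j$, say $\GG_1$, is not isomorphic to $\PSL_2(\R)$, we obtain
the $A_i$ from Section~\ref{ss:irreducible} and put $B_i = \Gamma'$. This
is always the case under the hypothesis of~\cite[Theorem~1]{Emery}.

Otherwise each $\Gamma_j$ is the fundamental group of an orientable
hyperbolic surface of finite area, so it maps onto $\Z$. For
$1 \le i \le N$ we can then choose $A_i \subset \Gamma_1$ of index $2^i$
and $B_i \subset \Gamma'$ of index $2^{N-i}$. The $A_i$ are pairwise
non-isomorphic, because their Euler characteristics $2^i \chi(\Gamma_1)$
are distinct. \qed

\section{Proof of Theorem~\ref{thm:covers}}
\label{sec:proof-2}

The identity component $\GG$ of $\Isom(X)$ satisfies our standing
assumptions and has finite index in $\Isom(X)$. We apply
Proposition~\ref{prop:traces} to the lattice $\Gamma \cap \GG$, and get
$m$ covers $\Lambda_i \bs X$ of $\Gamma \bs X$ of the same degree. An
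isometry $\Lambda_i \bs X \to \Lambda_j \bs X$ lifts to an isometry of
$X$, and conjugation by this lift is a continuous automorphism of $\GG$
that maps $\Lambda_i$ onto $\Lambda_j$. By~\eqref{eq:invariance} this
forces $i = j$. \qed

\end{document}
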